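\documentclass[12pt]{article}
\usepackage{geometry,amsmath,amsthm,amssymb}
\usepackage{algorithm,algpseudocode}
\usepackage{natbib}
\usepackage[colorlinks,citecolor=blue,urlcolor=blue]{hyperref}

\newcommand{\df}{\mathrm{d}}
\newcommand{\X}{\mathsf{X}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\PD}{P_{\mathrm{DG}}}
\newcommand{\PR}{P_{\mathrm{RG}}}
\newcommand{\rhoD}{\rho(\PD)}
\newcommand{\rhoR}{\rho(\PR)}
\DeclareMathOperator{\spr}{spr}
\DeclareMathOperator{\tr}{tr}

\theoremstyle{remark}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\title{Convergence Rates of Multi-Component Gibbs Samplers}
\author{Claude}
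\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A Gibbs sampler can be run with a deterministic or a random scan. For two components, Qin and Jones showed that the $L^2$ convergence rate of either version determines that of the other. We find the relationship that replaces theirs for any number of components and any selection probabilities. The deterministic-scan rate is bounded by a function of the random-scan rate, which has a closed form under uniform selection. With three or more components, every positive value up to this bound occurs, apart from the two endpoints of the range of the random-scan rate. It follows that, per update, the deterministic scan is never slower when there are three components, and can be slower when there are four or more. We also show that geometric ergodicity of a deterministic scan in total variation implies that of the random scan, which answers a question of Chlebicka, {\L}atuszy\'nski and Miasojedow.
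\end{abstract}

\section{Introduction}
\label{sec:intro}

Gibbs samplers are Markov chain Monte Carlo algorithms that explore a multivariate distribution by redrawing one component at a time. The user must decide in what order the components are visited. We study how far this decision can change the convergence rate of the chain.

Let $\Pi$ be the distribution of $X=(X_1,\dots,X_d)$, where $d\ge2$, and let $\Pi_i(\cdot\,|\,x_{-i})$ be the conditional distribution of $X_i$ given the other components. The deterministic-scan Gibbs (DG) sampler visits the components in turn.

\begin{algorithm}[H]
\caption{One iteration of the DG sampler}
\begin{algorithmic}[1]
\State {\it Input:} State $x=(x_1,\dots,x_d)$.
\State For $i=1,\dots,d$, replace $x_i$ by a draw from $\Pi_i(\cdot\,|\,x_{-i})$.
\end{algorithmic}
\end{algorithm}

The random-scan Gibbs (RG) sampler uses positive selection probabilities $r=(r_1,\dots,r_d)$ that sum to one.

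\begin{algorithm}[H]
\caption{One iteration of the RG sampler}
\begin{algorithmic}[1]
\State {\it Input:} State $x=(x_1,\dots,x_d)$.
\State Choose an index $i$ with probability $r_i$.
\State Replace $x_i$ by a draw from $\Pi_i(\cdot\,|\,x_{-i})$.
\end{algorithmic}
\end{algorithm}

Write $\rhoD$ and $\rhoR$ for the $L^2$ convergence rates of the two chains. They lie in $[0,1]$, and smaller is faster. When $d=2$, Theorem~4.1 of \citet{QJ} states that
\begin{equation}\label{eq:QJ}
\rhoR=\frac{1+\sqrt{1-4r_1r_2[1-\rhoD]}}{2}.
\end{equation}
Their proof uses the reversible marginal chains of the two-component DG sampler, and they raise the problem of extending the result to larger $d$.

For large $d$ either scan can be the faster one \citep{RR15,He}. \citet{CLM} proved that $\rhoD<1$ if and only if $\rhoR<1$. Quantitative comparisons have concentrated on the operator norm $\|\PD\|$ of one sweep, which is an upper bound on $\rhoD$. For uniform selection, the work of \citet{GM}, \citet{KJQ} and \citet{Kwon} shows that the ratio of $1-\|\PD\|$ to $1-\rhoR$ lies between constant multiples of $1/d$ and $d$, and that both orders are optimal. The sharpest upper bounds on $\|\PD\|$ that we know come from \citet{Fesh}, who studied arbitrary orthogonal projections. His results imply that
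\begin{equation}\label{eq:Fesh}
1-\rhoD\ge\left[2d\sin^2\left(\frac{\pi}{2d}\right)-o(1)\right][1-\rhoR]\quad\text{as }\rhoR\to1 .
\end{equation}
These results leave open the question that~\eqref{eq:QJ} settles for two components: given $\rhoR$, which values can $\rhoD$ take?

We determine all the possible positive values, for every $d$ and every $r$. The general statement is Theorem~\ref{thm:main}. For uniform selection it says that $\rhoR\ge1-1/d$ and
\begin{equation}\label{eq:uniform}
\rhoD\le\left\{1-4\sin^2(\pi/d)\,\rhoR[1-\rhoR]\right\}^{d/2}.
\end{equation}
Conversely, if $d\ge3$, then every pair of values with $1-1/d<\rhoR<1$ and $\rhoD>0$ that satisfies~\eqref{eq:uniform} is attained by some $\Pi$.

Four consequences are worth noting. (i) The optimal constant in~\eqref{eq:Fesh} is $2d\sin^2(\pi/d)$. (ii) When $d=3$, we have $\rhoD\le\rhoR^3$ for every target and every $r$. Thus the per-update advantage of the deterministic scan extends from two components to three. (iii) This advantage is lost for every $d\ge4$. (iv) When $d\ge3$, $\rhoD$ can be arbitrarily close to $0$ while $\rhoR$ is arbitrarily close to $1$. The known lower bounds on $\|\PD\|$ therefore have no analogue for the convergence rate.

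There is also a qualitative question. For two components, \eqref{eq:QJ} and reversibility show that the DG and RG samplers are geometrically ergodic in total variation together or not at all. For larger $d$, \citet[Open Problem~1.3]{CLM} asked whether geometric ergodicity of the DG sampler implies that of the RG sampler. Theorem~\ref{thm:tv} shows that it does.

Section~\ref{sec:prelim} collects background, and Section~\ref{sec:basic} records basic facts about the two samplers. Section~\ref{sec:quant} states and proves the main result. Total variation is treated in Section~\ref{sec:qual}, and Section~\ref{sec:final} describes what remains open. Two proofs are deferred to the appendices.

\section{Preliminary Markov Chain Theory}
\label{sec:prelim}

Let $P$ be a Markov transition kernel with invariant distribution $\Pi$. It acts as a contraction on $L_0^2(\Pi)$, the space of square integrable functions with mean zero. Norms and spectra of kernels refer to this space. We allow complex-valued functions, which does not change operator norms. The spectral radius of an operator $A$ is $\spr(A)=\lim_n\|A^n\|^{1/n}$.

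As in \citet{QJ}, the $L^2$ convergence rate $\rho(P)$ is the infimum of those $\rho\in[0,1]$ with the following property: for each probability measure $\mu$ with $\df\mu/\df\Pi\in L^2(\Pi)$, there is $C_\mu<\infty$ such that
\[
\left\|\frac{\df(\mu P^n)}{\df\Pi}-1\right\|\le C_\mu\rho^n\quad\text{for all }n\ge1 .
\]
The next fact is standard and does not require reversibility.

\begin{lemma}\label{lem:radius}
$\rho(P)=\spr(P)$.
\end{lemma}
\begin{proof}
The left side of the last display is $\|(P^*)^n(\df\mu/\df\Pi-1)\|$, so $\rho(P)\le\spr(P)$. Let $\rho>\rho(P)$. Every element of $L_0^2(\Pi)$ is a finite linear combination of functions $\df\mu/\df\Pi-1$. The uniform boundedness principle gives $\sup_n\rho^{-n}\|P^n\|<\infty$, so $\spr(P)\le\rho$.
\end{proof}

We will also use an identity for orthogonal projections $E_1,\dots,E_k$ and weights $a_i\ge0$. Applying $\|VV^*\|=\|V^*V\|$ to the row $V=(\sqrt{a_1}E_1,\dots,\sqrt{a_k}E_k)$ gives
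\begin{equation}\label{eq:gram}
\Big\|\sum_ia_iE_i\Big\|=\big\|\big(\sqrt{a_ia_j}\,E_iE_j\big)_{i,j}\big\|,
\end{equation}
where the right side is the norm of a block operator.

\section{Basic Properties of Multi-component Samplers}
\label{sec:basic}

By a \emph{target} we mean a distribution satisfying the following.

\begin{assumption}\label{as:1}
$\Pi$ is a probability measure on a product $\X_1\times\dots\times\X_d$ of standard Borel spaces, and no $X_i$ is almost surely constant.
\end{assumption}

Let $P_i$ be the kernel that redraws component $i$. As an operator, $P_if=\E[f(X)\,|\,X_{-i}]$, so $P_i$ is an orthogonal projection. The two samplers have kernels
\[
\PD=P_1P_2\cdots P_d\quad\text{and}\quad\PR=\sum_{i=1}^dr_iP_i .
\]
Other scan orders are covered by relabeling. Since $\PR$ is self-adjoint and non-negative definite, $\rhoR=\|\PR\|=\sup_{\|f\|=1}\langle\PR f,f\rangle$. Put $r_*=\min_ir_i$, and note that $1-r_*\ge\max\{1/2,\max_ir_i\}$.

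\begin{lemma}\label{lem:ends}
We have $1-r_*\le\rhoR\le1$. If $\rhoR=1-r_*$, then each $X_i$ with $r_i=r_*$ is independent of $X_{-i}$. If $\rhoR=1$, then $\rhoD=1$.
\end{lemma}
\begin{proof}
Let $g\in L_0^2(\Pi)$ be a unit vector that depends only on $x_i$. Then $\langle\PR g,g\rangle=1-r_i+r_i\|P_ig\|^2$, which gives the lower bound. If $\rhoR=1-r_i$, then $P_ig=0$ for all such $g$, which is the stated independence.

If $\rhoR=1$, there are unit vectors $f_n$ with $\sum_ir_i\|f_n-P_if_n\|^2=1-\langle\PR f_n,f_n\rangle\to0$. Then $\|f_n-\PD f_n\|\le\sum_i\|f_n-P_if_n\|\to0$, so $1$ is in the spectrum of $\PD$.
\end{proof}

\begin{remark}\label{rem:ends}
The case $\rhoR=1-r_*$ reduces to a problem with fewer components. Suppose that $X_i$ is independent of $X_{-i}$. Then $P_i$ commutes with every $P_j$, and we may split $L_0^2(\Pi)$ into the range and kernel of $P_i$. This shows that deleting $X_i$ leaves $\rhoD$ unchanged, and that $1-\rhoR=\min\{r_i,(1-r_i)(1-\rho')\}$. Here $\rho'$ is the RG rate for $X_{-i}$ with renormalized selection probabilities. For uniform selection, $\rhoR=1-1/d$ forces $\rhoD=0$.
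\end{remark}

\section{Quantitative Relationship between $\rhoD$ and $\rhoR$}
\label{sec:quant}

\subsection{Main result}

Indices are read modulo $d$ unless a term with index $d+1$ is defined explicitly. Let $\mathbb S^2$ be the unit sphere in $\mathbb R^3$. For $s\in[1-r_*,1]$, define
\begin{equation}\label{eq:F}
F_r(s)=\max\left\{\prod_{i=1}^d\frac{|v_i+v_{i+1}|}{2}:\ v_1,\dots,v_d\in\mathbb S^2,\ \Big|\sum_{i=1}^dr_iv_i\Big|\le2s-1\right\}.
\end{equation}
The constraint set is compact. It is non-empty, because we may put a point of least weight at one pole and all the others at the opposite pole. The following theorem is proved in Section~\ref{ssec:proof}.

\begin{theorem}\label{thm:main}
Let $d\ge2$, and let $r$ be any vector of selection probabilities.
\begin{enumerate}
\item[(a)] For every target, $\rhoD\le F_r(\rhoR)$.
\item[(b)] If $d\ge3$, $1-r_*<s<1$ and $0<t\le F_r(s)$, then there is a target with $\rhoR=s$ and $\rhoD=t$.
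\end{enumerate}
\end{theorem}

The two excluded values of $s$ are dealt with by Lemma~\ref{lem:ends} and Remark~\ref{rem:ends}. To evaluate $F_r$, let $\kappa_r$ be the largest constant such that
\begin{equation}\label{eq:kappa}
\frac1d\sum_{i=1}^d(z_i-z_{i+1})^2\ge\kappa_r\sum_{i=1}^dr_i\Big(z_i-\sum_jr_jz_j\Big)^2\quad\text{for all }z\in\mathbb R^d .
\end{equation}

\begin{proposition}\label{pro:F}
For every $r$ we have $\kappa_r\ge16/d^2$ and
\begin{equation}\label{eq:Fbound}
F_r(s)^{2/d}\le1-\kappa_rs(1-s).
\end{equation}
Moreover, $1-F_r(s)\sim d\kappa_r(1-s)/2$ as $s\to1$.
\end{proposition}
\begin{proof}
Let $\Delta=\max_iz_i-\min_iz_i$. Since $\sum_i|z_i-z_{i+1}|\ge2\Delta$, the left side of~\eqref{eq:kappa} is at least $4\Delta^2/d^2$. The variance on the right is at most $\Delta^2/4$. Hence $\kappa_r\ge16/d^2$.

Let $v_1,\dots,v_d$ be feasible in~\eqref{eq:F}, and let $\bar v=\sum_ir_iv_i$. Use the arithmetic-geometric mean inequality, and then apply~\eqref{eq:kappa} to each coordinate:
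\[
\left(\prod_i\frac{|v_i+v_{i+1}|^2}{4}\right)^{1/d}\le1-\frac1{4d}\sum_i|v_i-v_{i+1}|^2\le1-\frac{\kappa_r}{4}(1-|\bar v|^2).
\]
Since $1-|\bar v|^2\ge4s(1-s)$, this proves~\eqref{eq:Fbound}.

Finally, take $z$ with variance one and equality in~\eqref{eq:kappa}. Put $v_i=(\cos\eta z_i,\sin\eta z_i,0)$ and $s=(1+|\bar v|)/2$. As $\eta\to0$, we have $1-s\sim\eta^2/4$, and the product in~\eqref{eq:F} is $1-d\kappa_r\eta^2/8+o(\eta^2)$. This matches~\eqref{eq:Fbound} to first order.
\end{proof}

In two important cases~\eqref{eq:Fbound} is an equality.

\begin{example}
Let $d=2$. Then $1-|\bar v|^2=r_1r_2|v_1-v_2|^2$, so $F_r(s)=1-s(1-s)/(r_1r_2)$. The identity~\eqref{eq:QJ} says precisely that $\rhoD=F_r(\rhoR)$.
\end{example}

\begin{example}\label{ex:uniform}
Let $r_i=1/d$ for all $i$. Then $\kappa_r=4\sin^2(\pi/d)$, the smallest positive eigenvalue of the Laplacian of a $d$-cycle. Let $v_1,\dots,v_d$ be the consecutive vertices of a regular polygon on the circle of latitude at height $2s-1$. They satisfy $|v_i-v_{i+1}|^2/4=\kappa_rs(1-s)$. Hence
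\[
F_r(s)=\left[1-4\sin^2(\pi/d)\,s(1-s)\right]^{d/2},
\]
and Theorem~\ref{thm:main}(a) becomes~\eqref{eq:uniform}.
\end{example}

We next draw some consequences. Proposition~\ref{pro:F} gives a bound that is free of the selection probabilities:
\begin{equation}\label{eq:allr}
\rhoD\le\exp\left\{-\frac8d\,\rhoR[1-\rhoR]\right\}.
\end{equation}
If all updates cost the same, one DG iteration costs as much as $d$ RG iterations. The relevant comparison is then between $\rhoD$ and $\rhoR^d$.

\begin{corollary}\label{cor:three}
If $d=3$, then $\rhoD\le\rhoR^3$ for every target and every $r$, with strict inequality unless both rates equal one. If $d\ge4$ and selection is uniform, then for each $s\in(1-1/d,1)$ there is a target with $\rhoR=s$ and $\rhoD>\rhoR^d$.
\end{corollary}
\begin{proof}
Let $d=3$ and $s=\rhoR<1$. After an affine change, a non-constant $z$ has entries $-1,x,1$ in some order, with $|x|\le1$. The left side of~\eqref{eq:kappa} is then $2+2x^2/3$, and the variance is at most $1-r_*(1-x^2)$. The ratio of these two expressions is monotone in $x^2$, so $\kappa_r\ge\min\{2/(1-r_*),8/3\}$. Since $s\ge1-r_*\ge2/3$, we get $\kappa_rs\ge\min\{2,8s/3\}>1+s$. Thus $\rhoD^{2/3}<1-(1+s)(1-s)=s^2$.

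If $d\ge4$, Example~\ref{ex:uniform} gives $F_r(s)^{2/d}\ge1-2s(1-s)>s^2$. Apply Theorem~\ref{thm:main}(b) with $t=F_r(s)$.
\end{proof}

For uniform selection, the optimal bound also holds after finitely many sweeps, with a constant that depends on neither $\Pi$ nor $d$. The proof is in Appendix~\ref{app:finite}.

\begin{proposition}\label{pro:finite}
If selection is uniform, then $\|\PD^n\|\le2F_r(\rhoR)^{\,n-1/d}$ for all $n\ge1$.
\end{proposition}

The exponent generalizes the one in the two-component identity $\|\PD^n\|=\rhoD^{n-1/2}$ \citep{KW,QJ}.

\subsection{Proof of Theorem~\ref{thm:main}}
\label{ssec:proof}

For part (a), we pass from the projections $P_i$ to a closed polygon of complex lines, and then to a polygon on $\mathbb S^2$. For part (b), we first construct finite-dimensional projections with the required rates, and then convert them into the updates of a Gibbs sampler.

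\begin{remark}
The passage to lines adapts the Gram matrix reduction of \citet{Fesh}, in which the norm of a single sweep leads to an open path. Cyclic products of inner products are known as Bargmann invariants. Their range, without a constraint such as the one in~\eqref{eq:F}, is described by \citet{Xu} and \citet{Prat}. Equally spaced lines in the plane were used by \citet{GM}, following Recht and R\'e, to show sharpness in order for abstract projections.
\end{remark}

We need the following consequence of the majorization theorem of \citet{Resh}; see also \citet{AKP}. If $p_1,\dots,p_d$ are points of a CAT(1) metric space and $\sum_i\operatorname{dist}(p_i,p_{i+1})<2\pi$, then there are $v_1,\dots,v_d\in\mathbb S^2$ such that, for all $i$ and $j$,
\begin{equation}\label{eq:resh}
\angle(v_i,v_{i+1})=\operatorname{dist}(p_i,p_{i+1})\quad\text{and}\quad\angle(v_i,v_j)\ge\operatorname{dist}(p_i,p_j).
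\end{equation}
We apply it to complex projective space, where the distance between the lines spanned by unit vectors $u$ and $u'$ is $2\arccos|\langle u,u'\rangle|$. This compact manifold has sectional curvatures in $[1/4,1]$ and no closed geodesic shorter than $2\pi$. It is therefore CAT(1) \citep[II.1A.6 and II.4.16]{BH}.

\begin{lemma}\label{lem:polygon}
Let $s\in[1-r_*,1]$. Let $u_1,\dots,u_d$ be unit vectors in a complex Hilbert space such that $M=\sum_ir_iu_iu_i^*$ has norm at most $s$. Then $\prod_i|\langle u_i,u_{i+1}\rangle|\le F_r(s)$.
\end{lemma}
\begin{proof}
We may assume that the vectors lie in $\mathbb C^d$. Let $\phi_{ij}=2\arccos|\langle u_i,u_j\rangle|\in[0,\pi]$ and $L=\sum_i\phi_{i,i+1}$. On the sphere, $|v+v'|/2=\cos(\angle(v,v')/2)$. So it suffices to find $v_1,\dots,v_d$, feasible in~\eqref{eq:F}, with $\angle(v_i,v_{i+1})\le\phi_{i,i+1}$ for every $i$.

Suppose that $L<2\pi$, and choose the $v_i$ as in~\eqref{eq:resh}. The eigenvalues of $M$ lie in $[0,s]$ and sum to one. Since $s\ge1/2$, they are majorized by $(s,1-s,0,\dots,0)$, so $\tr M^2\le s^2+(1-s)^2$. Therefore
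\[
\Big|\sum_ir_iv_i\Big|^2\le\sum_{i,j}r_ir_j\cos\phi_{ij}=2\tr M^2-1\le(2s-1)^2 .
\]

Suppose that $L\ge2\pi$. Place the $v_i$ in order around the equator, with consecutive gaps $2\pi\phi_{i,i+1}/L$. No gap exceeds $\pi$, so $\sum_i\alpha_iv_i=0$ for some probability vector $\alpha$. Each $\alpha_i$ is at most $1/2$, because $\alpha_i=|\sum_{j\ne i}\alpha_jv_j|\le1-\alpha_i$. Hence $r_i-2r_*\alpha_i\ge0$, and
\[
\Big|\sum_ir_iv_i\Big|=\Big|\sum_i(r_i-2r_*\alpha_i)v_i\Big|\le1-2r_*\le2s-1 .\qedhere
\]
\end{proof}

We now prepare for part (b). A \emph{configuration} is a tuple $E=(E_1,\dots,E_d)$ of non-zero orthogonal projections on a finite-dimensional Hilbert space $H$. Put
\[
s(E)=\Big\|\sum_ir_iE_i\Big\|\quad\text{and}\quad t(E)=\spr(E_1\cdots E_d).
\]
For a direct sum of two configurations, each of these quantities is the larger of its values on the summands.

\begin{lemma}\label{lem:dilute}
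For any configuration $E$ there are configurations $E^\theta$, $\theta\in[0,1]$, with the following properties. First, $t(E^\theta)=\theta^dt(E)$. Second, $s(E^\theta)$ is continuous and convex in $\theta$, with $s(E^0)=\max_ir_i$ and $s(E^1)=s(E)$.
\end{lemma}
\begin{proof}
Number the coordinates of $H^{d+1}$ by $0,\dots,d$. Let $J_i:H\to H^{d+1}$ be the isometry that puts $\sqrt\theta\,x$ in coordinate $0$ and $\sqrt{1-\theta}\,x$ in coordinate $i$. Set $E_i^\theta=J_iE_iJ_i^*$. For $i\ne j$ we have $J_i^*J_j=\theta I$, and the first claim follows from $\spr(AB)=\spr(BA)$. By~\eqref{eq:gram}, $s(E^\theta)$ is the norm of the block operator $(\sqrt{r_ir_j}\,E_iJ_i^*J_jE_j)_{i,j}$. This operator is affine in $\theta$, which gives the second claim.
\end{proof}

The next lemma has no counterpart for two projections. It is proved in Appendix~\ref{app:nilpotent}.

\begin{lemma}\label{lem:nilpotent}
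If $d\ge3$, there are configurations with $t(E)=0$ and $s(E)$ arbitrarily close to one.
\end{lemma}

It remains to turn a configuration into a target. Gaussian space turns projections into conditional expectations, a correspondence used for Gibbs samplers by \citet{Amit}. However, the resulting $\sigma$-algebras need not have the form $\sigma(X_{-i})$. We give them this form by additive secret sharing, a standard device in cryptography. The variable to be preserved by the $i$th update is split into shares held by all the other components.

\begin{proposition}\label{pro:realize}
Let $d\ge3$, and let $E$ be a configuration with $s(E)>1-r_*$ and $t(E)>0$. Then there is a target with $\rhoR=s(E)$ and $\rhoD=t(E)$.
\end{proposition}
\begin{proof}
Fix $\varepsilon$ with $0<\varepsilon<\min\{t(E),\,s(E)-1+r_*\}$. Regarding $H$ as a real space and restricting to the span of the ranges of the $E_i$ changes neither $s(E)$ nor $t(E)$. We assume this has been done.

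\emph{Step 1: Gaussian variables.}
Let $\xi$ be a standard Gaussian vector in $H$, and let $G_i$ be conditional expectation given $E_i\xi$. The Wiener chaos decomposition identifies $L_0^2(\xi)$ with the direct sum, over $k\ge1$, of the $k$th symmetric tensor powers of $H$. On the $k$th summand, $G_i$ acts as $E_i^{\otimes k}$ \citep[Chapter~4]{Janson}. We have $E_i^{\otimes k}\le E_i\otimes I^{\otimes(k-1)}$, and $\|A^{\otimes k}\|\le\|A\|$ for any contraction $A$. So the summand $k=1$ dominates, and on $L_0^2(\xi)$,
\begin{equation}\label{eq:gauss}
\Big\|\sum_ir_iG_i\Big\|=s(E),\qquad\|(G_1\cdots G_d)^n\|=\|(E_1\cdots E_d)^n\| .
\end{equation}

\emph{Step 2: the target.}
Identify $\mathbb T=\mathbb R/\mathbb Z$ with $[0,1)$, and write $\e(x)=\exp(2\pi\sqrt{-1}\,x)$. The law of $E_i\xi$ has no atoms. Hence there is a uniform random variable $Y_i$ on $\mathbb T$ that generates the same $\sigma$-algebra, up to null sets. Let $U_1,\dots,U_d$ be uniform on $[0,1)$, independent of each other and of $\xi$. For a positive integer $N$, set
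\[
Z_i=(Y_i+NU_i^2,\ U_i)\in\mathbb T^2,\qquad Z=(Z_1,\dots,Z_d).
\]
Then $Z_i$ generates the same $\sigma$-algebra as $(E_i\xi,U_i)$, and $Z$ generates the same one as $(\xi,U)$.

Choose $N$ so large that, for all non-zero $a=(a_1,a_2)\in\mathbb Z^2$,
\begin{equation}\label{eq:osc}
\big|\E[\e(a\cdot Z_i)\,|\,\xi,U_{-i}]\big|=\left|\int_0^1\e(a_1Nu^2+a_2u)\,\df u\right|\le\varepsilon .
\end{equation}
This is possible because the integral vanishes when $a_1=0$. When $a_1\ne0$, completing the square bounds it by $N^{-1/2}\sup_{b<c}|\int_b^c\e(x^2)\,\df x|$, and this supremum of Fresnel integrals is finite.

Let $(S_{ij})_{i\ne j}$ be a random array with entries in $\mathbb T^2$, defined as follows. Given $Z$, its rows are independent, and row $i$ is uniform subject to $\sum_{j\ne i}S_{ij}=Z_i$. Then:
\begin{equation}\label{eq:share}
\parbox{0.8\textwidth}{if any one entry is deleted from each row, the remaining entries are uniform, mutually independent, and independent of $Z$.}
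\end{equation}
Let $X_j=(S_{ij})_{i\ne j}$ be the $j$th column, and let $\Pi$ be the law of $(X_1,\dots,X_d)$. Each row has at least two entries, so each $X_j$ is uniform and Assumption~\ref{as:1} holds.

\emph{Step 3: the updates.}
Let $m=(m_{ij})_{i\ne j}$ range over arrays with entries in $\mathbb Z^2$ such that $m_{i,i+1}=0$ for all $i$. Put $\chi_m=\e(\sum_{i\ne j}m_{ij}\cdot S_{ij})$. The array $S$ is determined by $Z$ and the entries other than the $S_{i,i+1}$. By~\eqref{eq:share}, Fourier expansion in those entries gives the orthogonal decomposition
\[
L^2(\Pi)=\bigoplus_mH_m,\qquad H_m=\{\chi_mf:\ f\in L^2(Z)\}.
\]

Fix $k$. Knowing $X_{-k}$ is equivalent to knowing $Z_k$ and the entries that remain after deleting column $k$ and one entry of row $k$. By~\eqref{eq:share}, $\E[f\,|\,X_{-k}]=\E[f\,|\,Z_k]$ for $f\in L^2(Z)$. For given $m$, let $\psi_k=\e(\sum_{i\ne k}m_{ik}\cdot Z_i)$. The entries of column $k$ cancel in $\chi_m\overline{\psi_k}$, which is therefore a function of $X_{-k}$. It follows that
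\begin{equation}\label{eq:update}
P_k(\chi_mf)=\chi_m\overline{\psi_k}\;\E[\psi_kf\,|\,Z_k],\qquad f\in L^2(Z).
\end{equation}
In particular, each $H_m$ is invariant under all the updates.

\emph{Step 4: the summand $m=0$.}
Here $P_k=\E[\,\cdot\,|\,E_k\xi,U_k]$. The subspace $L^2(\xi)$ is invariant, and $P_k=G_k$ on it. On its orthogonal complement in $H_0$, the range of $P_k$ consists of functions of $(E_k\xi,U_k)$ with conditional mean zero given $\xi$. The $U_k$ are independent given $\xi$, so these ranges are mutually orthogonal. On this complement, therefore, $\PD=0$ and $\|\PR\|\le\max_ir_i<s(E)$.

\emph{Step 5: the summands $m\ne0$.}
Choose a non-zero row $i$ of $m$, and read it in the cyclic order $i+1,\dots,i-1$. Its first entry is zero. So there are consecutive indices $k$ and $k+1$, both different from $i$, with $a=m_{i,k+1}-m_{ik}\ne0$.

By~\eqref{eq:update}, elements of $H_m$ in the ranges of $P_k$ and $P_{k+1}$ have the forms $\chi_m\overline{\psi_k}\,g(Z_k)$ and $\chi_m\overline{\psi_{k+1}}\,h(Z_{k+1})$. Their inner product is
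\[
\E\big[\overline{\psi_k}\,\psi_{k+1}\,g(Z_k)\,\overline{h(Z_{k+1})}\big].
\]
The variable $U_i$ enters only through the factor $\e(a\cdot Z_i)$. Integrating it out and using~\eqref{eq:osc} bounds the modulus of the inner product by $\varepsilon\|g\|\|h\|$. Thus $\|P_kP_{k+1}\|\le\varepsilon$ on $H_m$.

By~\eqref{eq:gram}, $\|r_kP_k+r_{k+1}P_{k+1}\|\le\max\{r_k,r_{k+1}\}+\varepsilon$ on $H_m$. Also, the product $\PD^n$ contains at least $n-1$ disjoint copies of $P_kP_{k+1}$. So, uniformly over $m\ne0$,
\[
\|\PR|_{H_m}\|\le1-r_*+\varepsilon<s(E),\qquad\|\PD^n|_{H_m}\|\le\varepsilon^{n-1}.
\]
Since $\varepsilon<t(E)$, Steps 4 and 5 show that both rates are determined by the subspace $L_0^2(\xi)$. The result follows from~\eqref{eq:gauss} and Lemma~\ref{lem:radius}.
\end{proof}

We can now assemble the proof.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
(a) Let $s=\rhoR$ and $t=\rhoD$, and assume that $t>0$. By Lemma~\ref{lem:radius}, the spectrum of $\PD$ contains a point $\lambda$ with $|\lambda|=t$. This is a boundary point of the spectrum, so there are unit vectors $f_n$ with $\PD f_n-\lambda f_n\to0$.

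Suppressing $n$, put $g_{d+1}=f_n$ and $g_i=P_ig_{i+1}$ for $i=d,\dots,1$. For large $n$ these vectors are non-zero, and we set $u_i=g_i/\|g_i\|$ for $i\le d$. Since $\langle g_i,g_{i+1}\rangle=\|g_i\|^2$,
\[
\langle u_1,u_2\rangle\cdots\langle u_{d-1},u_d\rangle\langle u_d,f_n\rangle=\|g_1\|\longrightarrow t .
\]
Moreover, $u_1-(\lambda/t)f_n\to0$. Hence the cyclic product $\prod_i|\langle u_i,u_{i+1}\rangle|$ also tends to $t$. Each $u_i$ lies in the range of $P_i$, so $0\le\sum_ir_iu_iu_i^*\le\PR$. Lemma~\ref{lem:polygon} gives $t\le F_r(s)$.

(b) Let $v_i=(a_i,b_i,c_i)$ attain the maximum in~\eqref{eq:F}. Define rank-one projections on $\mathbb C^2$ by
\[
E_i=\frac12\begin{pmatrix}1+c_i&a_i-\sqrt{-1}\,b_i\\ a_i+\sqrt{-1}\,b_i&1-c_i\end{pmatrix}.
\]
Then $s(E)=(1+|\sum_ir_iv_i|)/2\le s$. Writing $E_i=u_iu_i^*$, we have $|\langle u_i,u_j\rangle|^2=\tr E_iE_j=|v_i+v_j|^2/4$. Hence $t(E)=\prod_i|\langle u_i,u_{i+1}\rangle|=F_r(s)$. Lemma~\ref{lem:dilute}, with $\theta^d=t/F_r(s)$, yields a configuration $E'$ with $t(E')=t$ and $s(E')\le s$.

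Next, $\max_ir_i<s<1$. So Lemmas~\ref{lem:nilpotent} and~\ref{lem:dilute} and the intermediate value theorem yield $E''$ with $t(E'')=0$ and $s(E'')=s$. Apply Proposition~\ref{pro:realize} to $E'\oplus E''$.
\end{proof}

\begin{remark}
If $t<F_r(s)$, both uses of Lemma~\ref{lem:dilute} can be made with $\theta<1$. The ranges of the projections are then linearly independent, so the law of $(Y_1,\dots,Y_d)$ is equivalent to the product of its marginals. In this case the target has an almost everywhere positive Lebesgue density on a finite-dimensional torus.
\end{remark}

\section{Qualitative Relationships in Total Variation}
\label{sec:qual}

A kernel $P$ is \emph{$\Pi$-a.e.\ geometrically ergodic} if there are $\beta<1$ and an almost everywhere finite function $C$ such that $\|P^n(x,\cdot)-\Pi\|_{\mathrm{TV}}\le C(x)\beta^n$ for all $n$. For a $\varphi$-irreducible chain, this property follows from $\rho(P)<1$, and the converse holds under reversibility \citep[Theorems 1 and 2]{RT}. The converse can fail for non-reversible chains. We show that it holds for the DG sampler.

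\begin{theorem}\label{thm:tv}
Suppose that $\PD$ is $\varphi$-irreducible and $\Pi$-a.e.\ geometrically ergodic. Then $\rhoR<1$ for every $r$, and $\rhoD<1$ for every scan order.
\end{theorem}

Consequently, among the $\varphi$-irreducible DG and RG samplers for a given target, either all are $\Pi$-a.e.\ geometrically ergodic or none is.

For reversible processes, it is well known that a drift condition can be turned into a spectral gap \citep[see, e.g.,][]{BBCG}. In the proof below, the role of reversibility is played by the arithmetic-geometric mean inequality, applied across the $d$ updates of a sweep.

\begin{proof}
The hypothesis implies that the chain is aperiodic. By \citet[Proposition~2.1]{RR97}, there are $V\ge1$ with $\Pi V<\infty$, and constants $R<\infty$ and $\beta<1$, such that
\begin{equation}\label{eq:V}
|\PD^nf-\Pi f|\le R\beta^nV\quad\text{whenever }|f|\le V .
\end{equation}
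Here and below, inequalities between functions hold almost everywhere. For a measurable set $A$, let
\[
\Phi(A)=\sum_{i=1}^d\int_AP_i(x,A^c)\,\Pi(\df x).
\]
We show that $\Phi(A)/\Pi(A)$ is bounded away from zero over sets with $0<\Pi(A)\le1/2$. Choose $m\ge1$ with $R\beta^m\le1/8$. Choose $\eta>0$ such that $\Pi(V\ind_A)\le1/8$ whenever $\Pi(A)\le\eta$.

\emph{Sets with $\Pi(A)\le\eta$.}
Let $g=V\ind_A+1/2$. By~\eqref{eq:V}, on $A$ we have
\[
\PD^mg\le\tfrac18+\tfrac18V+\tfrac12\le\tfrac12g .
\]
Put $\theta=2^{-1/m}$ and $W=\sum_{n=0}^{m-1}\theta^{-n}\PD^ng$. Then $W$ is integrable, $W\ge1/2$, and
\[
\PD W=\theta\,(W-g+2\PD^mg)\le\theta W\quad\text{on }A .
\]
Define $W_{d+1}=W$, $W_i=P_iW_{i+1}$ and $L_i=W_{i+1}/W_i$ for $i=d,\dots,1$. Since $W_i$ depends only on $x_{-i}$, we have $P_iL_i=1$. On $A$, the product of the $L_i$ is $W/\PD W\ge1/\theta$. Therefore
\[
\sum_iL_i\ge db\quad\text{on }A,\qquad\text{where }b=\theta^{-1/d}>1 .
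\]

Let $p_i=P_i\ind_A$ and $A_i=\{p_i>1/2\}$. The set $A_i$ depends only on $x_{-i}$, and
\[
\sum_i\Pi(A\triangle A_i)=\sum_i\Pi(\min\{p_i,1-p_i\})\le2\sum_i\Pi(p_i(1-p_i))=2\Phi(A).
\]
With $B=A\cap A_1\cap\dots\cap A_d$, we obtain
\[
db\,[\Pi(A)-2\Phi(A)]\le db\,\Pi(B)\le\sum_i\Pi(\ind_{A_i}L_i)=\sum_i\Pi(A_i)\le d\,\Pi(A)+2\Phi(A).
\]
Hence $\Phi(A)/\Pi(A)\ge d(b-1)/(2db+2)$, a positive constant that does not depend on $A$.

\emph{Sets with $\eta<\Pi(A)\le1/2$.}
Choose $\ell\ge1$ with $R\beta^\ell\,\Pi V\le\eta/4$. By~\eqref{eq:V},
\[
\int_A\PD^\ell(x,A^c)\,\Pi(\df x)\ge\Pi(A)\Pi(A^c)-\eta/4\ge\Pi(A)/4 .
\]
A stationary chain that moves from $A$ to $A^c$ in $\ell$ sweeps must do so at one of its $\ell d$ updates. So the left side is at most $\ell\,\Phi(A)$, and $\Phi(A)/\Pi(A)\ge1/(4\ell)$.

Since $\int_A\PR(x,A^c)\,\Pi(\df x)\ge r_*\Phi(A)$, the RG sampler has positive conductance. By Cheeger's inequality \citep[Theorem~2.1]{LS}, a reversible kernel with positive conductance has spectrum on $L_0^2(\Pi)$ bounded away from $1$. As $\PR$ is non-negative definite, $\rhoR<1$. The claim about deterministic scans now follows from~\eqref{eq:allr}.
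\end{proof}

\section{Final Remarks}
\label{sec:final}

The curve~\eqref{eq:QJ} is the two-component case of the curve $\rhoD=F_r(\rhoR)$. From three components on, this curve is the upper boundary of the set of attainable rates. For unequal selection probabilities and $d\ge3$, we have it as the finite-dimensional maximum~\eqref{eq:F}, together with the estimates of Proposition~\ref{pro:F}, but not in closed form.

Theorem~\ref{thm:main} leaves one boundary case undecided. We do not know whether $\rhoD$ can equal zero exactly when the components are dependent. On a finite state space it cannot. If $\pi$ is the mass function and $\mathcal H$ denotes entropy, Jensen's inequality shows that the DG transition matrix on the support of $\pi$ has trace
\[
\sum_x\prod_i\pi(x_i\,|\,x_{-i})\ge\exp\Big\{\mathcal H(X)-\sum_i\mathcal H(X_i\,|\,X_{-i})\Big\}.
\]
By the chain rule for entropy, the right side exceeds one unless the components are independent. On the other hand, $\rhoD=0$ would make the trace equal to one.

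\appendix

\section{Proof of Proposition~\ref{pro:finite}}
\label{app:finite}

Let $s=\rhoR$. On the direct sum of the ranges of $P_1,\dots,P_d$ in $L_0^2(\Pi)$, define an operator $B$ by $(Bf)_i=P_if_{i+1}$. Let $f=(f_1,\dots,f_d)$ be a unit vector. Put $\omega=\e(1/d)$, $\hat f_k=d^{-1/2}\sum_j\omega^{-jk}f_j$ and $p_k=\|\hat f_k\|^2$. By Parseval's identity,
\[
\sum_kp_k=1,\qquad\langle Bf,f\rangle=\sum_i\langle f_{i+1},f_i\rangle=\sum_kp_k\omega^k .
\]
For any unit vector $g\in L_0^2(\Pi)$,
\[
|\langle\hat f_k,g\rangle|\le d^{-1/2}\sum_j\|f_j\|\,\|P_jg\|\le\langle\PR g,g\rangle^{1/2}\le\sqrt s .
\]
Thus $p_k\le s$. Since $s\ge1/2$, the vector $p$ is a convex combination of permutations of $(s,1-s,0,\dots,0)$. Hence the numerical radius of $B$ satisfies
\[
w(B)=\sup_{\|f\|=1}|\langle Bf,f\rangle|\le\max_{1\le k<d}|s+(1-s)\omega^k|=F_r(s)^{1/d}.
\]
Berger's power inequality $w(B^m)\le w(B)^m$ \citep{Pearcy}, together with $\|A\|\le2w(A)$, gives $\|B^m\|\le2F_r(s)^{m/d}$. The result follows because $\PD^ng$ is the first coordinate of $B^{nd-1}(0,\dots,0,P_dg)$.

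\section{Proof of Lemma~\ref{lem:nilpotent}}
\label{app:nilpotent}

Choose $\alpha\in(0,1)$ so small that $|1-\zeta|\le1/8$ whenever $1\le|\zeta|\le2^\alpha$ and $|\arg\zeta|\le\alpha\pi/2$. On the closed unit disc, let $h(z)=(1-z)^\alpha$, using the principal branch. On the unit circle, let $q=\min\{1,|h|\}$. Then $q$ is continuous and vanishes only at $z=1$. The choice of $\alpha$ gives $|q-h|\le q/8$.

Identify $\mathbb C^n$ with the polynomials of degree less than $n$, viewed inside $L^2$ of the circle with its uniform distribution. Let $T_n(f)$ be the compression to this subspace of multiplication by $f$. The function $1-h$ is analytic in the disc and vanishes at $0$. So $A=T_n(1-h)$ is strictly triangular, and hence nilpotent. Define
\[
W=T_n(q)^{1/2},\qquad D=T_n(1-q)^{1/2},\qquad C=W^{-1}T_n(q-h)W^{-1}.
\]
The matrix $W$ is invertible because $q>0$ almost everywhere. We have
\[
D^2+W^2=I\quad\text{and}\quad D^2+WCW=A .
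\]
By Cauchy--Schwarz, $|\langle T_n(q-h)x,y\rangle|\le\frac18\|Wx\|\,\|Wy\|$, so $\|C\|\le1/8$.

The Hermitian block matrix
\[
\begin{pmatrix}I&I/2&I/2\\ I/2&I&4C\\ I/2&4C^*&I\end{pmatrix}
\]
has off-diagonal blocks of norm at most $1/2$, and is therefore non-negative definite. The block columns of its square root are isometries $K_1,K_2,K_3:\mathbb C^n\to\mathbb C^{3n}$ with
\[
K_1^*K_2=K_3^*K_1=I/2,\qquad K_2^*K_3=4C .
\]
Define the isometry $J:\mathbb C^n\to\mathbb C^n\oplus\mathbb C^{3n}$ by $Jx=(Dx,K_1Wx)$, and set
\[
E_1=JJ^*,\qquad E_2=I\oplus K_2K_2^*,\qquad E_3=\dots=E_d=I\oplus K_3K_3^* .
\]
Then $J^*E_2E_3J=D^2+WCW=A$, so $t(E)=\spr(A)=0$.

Finally, let $x=n^{-1/2}(1+z+\dots+z^{n-1})$. Since $|x|^2$ is the Fej\'er kernel, $\|Wx\|^2=\int q|x|^2\to q(1)=0$ as $n\to\infty$. The unit vector $Jx$ satisfies $\|E_iJx\|^2\ge\|Dx\|^2$ for every $i$. Hence $s(E)\ge1-\|Wx\|^2\to1$.

\end{document}
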